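\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\eu}{eu}
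\DeclareMathOperator{\pol}{pol}

\begin{document}

\title[Intermediate exterior square and Asai $L$-factors]{The intermediate exterior square and Asai $L$-factors for $GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field of characteristic different from $2$. Restriction of Whittaker functions from $GL_m$ to $GL_k$ filters the Jacquet--Shalika, Bump--Friedberg and Flicker integrals of an irreducible admissible representation $\pi$. Each filtration gives a chain of Euler factors $L_0,L_1,\dots,L_m$, and Jo and Matringe identified $L_m$ with an Artin $L$-factor. We determine the whole chain for every $\pi$. The order of a pole of $L_k$ is the dimension of the variety of invariant tensors of rank at most $k$ attached to the Langlands parameter. In particular, a pole is exceptional exactly when a nondegenerate invariant tensor exists. We deduce this from a formula valid for every space of Whittaker functions of finite length.
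\end{abstract}

\maketitle

\section{Introduction}

Fix a non-archimedean local field $F$ of characteristic different from $2$, with residue field of order $q$, and a quadratic extension $E/F$. Consider an irreducible admissible representation $\pi$ of $GL_m(F)$, or of $GL_m(E)$ in the Asai case. Its Langlands parameter $\phi=\phi(\pi)$ is a Frobenius semisimple Weil--Deligne representation on a space $V$ of dimension $m$. Let $\cW(\pi)$ be the Whittaker model of the standard module with quotient $\pi$. For $W\in\cW(\pi)$ and $0\le k\le m$, put
\begin{equation}\label{res}
W_k(g)=|\det g|^{-(m-k)/2}\,W\begin{pmatrix}g&\\&I_{m-k}\end{pmatrix},\qquad g\in GL_k .
\end{equation}
Apply to the functions $W_k$ the $GL_k$ integrals of Jacquet--Shalika \cite{JS90}, Bump--Friedberg \cite{BF} or Flicker \cite{Fl}. We call the resulting greatest common divisors $L_k(s,\pi,\wedge^2)$, $L_k(s,\pi,BF)$ and $L_k(s,\pi,As)$ the \emph{intermediate $L$-factors}. In each case $L_0=1$, the polynomial $L_{k-1}^{-1}$ divides $L_k^{-1}$, and $L_m$ is the usual local $L$-factor.

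Define the \emph{rank} of an element of $\wedge^2V$, $V\oplus\wedge^2V$ or $V\otimes V$ as the least dimension of a subspace $U\subset V$ such that the element lies in $\wedge^2U$, $U\oplus\wedge^2U$ or $U\otimes U$, respectively. For a Weil--Deligne representation $R$ on one of these spaces, let $\mathrm{Inv}_k(R)$ be the variety of vectors of rank at most $k$ that are fixed by the Weil group and killed by the monodromy. Write $\pol_{s_0}$ for the order of the pole at $s_0$. We prove the following for all $\pi$, all $0\le k\le m$ and all $s_0\in\C$.
\begin{itemize}
\item Jacquet--Shalika integrals (Theorem \ref{main}):
\[\pol_{s_0}L_k(s,\pi,\wedge^2)=\dim\mathrm{Inv}_k\big(\wedge^2\phi\otimes|\cdot|^{s_0}\big).\]
\item Bump--Friedberg integrals (Theorem \ref{mainBF}):
\[\pol_{s_0}L_k(s,\pi,BF)=\dim\mathrm{Inv}_k\big((\phi\otimes|\cdot|^{s_0+1/2})\oplus(\wedge^2\phi\otimes|\cdot|^{2s_0})\big).\]
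\item Flicker integrals (Theorem \ref{mainAs}):
\[\pol_{s_0}L_k(s,\pi,As)=\dim\mathrm{Inv}_k\big(As(\phi)\otimes|\cdot|^{s_0}\big).\]
\end{itemize}

For $k=m$ the rank condition is empty, and the formulas say that $L_m$ is the Artin $L$-factor. In odd characteristic this is the main theorem of Jo \cite{Jo}, with the Asai case also treated in \cite[Appendix A]{AKMSS}. In characteristic zero it is due to Jo \cite{Jo20b} and Matringe \cite{M09,M11,M15}. We use the case $k=m$ as an input and do not reprove it. It is the only place where the characteristic matters, and we make no claim in characteristic $2$. More recent work on the complete integrals concerns $\varepsilon$-factors and archimedean fields \cite{Ra,JLST,JLS,JY}.

Intermediate factors were introduced for pairs of representations by Cogdell and Piatetski-Shapiro \cite{CPS}. Up to indexing, ours are those used in \cite{M09,M15,Jo20a}. These papers express them through exceptional poles of Bernstein--Zelevinsky derivatives when the derivatives are completely reducible; see \cite[Theorem 2.3]{Jo}. For $L_m$ that hypothesis is then removed by deformation and the functional equation, which is not available for $k<m$. In the Asai case, Matringe \cite{M10} described $L_m/L_{m-1}$ for all generic $\pi$ in terms of distinction. We know of no earlier formula for all $k$ and $\pi$. Example \ref{example} shows that the constituents of the derivatives do not account for the poles in general.

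Our proof has three steps. We first encode the integrals on a Bernstein block as a module of rational functions over an affine Hecke algebra. We then show that such a module is determined by its poles on standard modules. This rigidity identifies it with a module of equivariant classes of cycles on the variety of pairs $(N,v)$, where $N$ is a monodromy operator and $v$ is an invariant tensor killed by $N$. Finally we match the filtration by derivatives with the filtration by the rank of $v$. The outcome, Theorem \ref{general}, applies to every Whittaker space of finite length.

Several ideas come from elsewhere. The expectation that a period corresponds to a space of parameters with an invariant vector belongs to relative Langlands duality \cite{BZSV}. The description of the Gelfand--Graev module goes back to \cite{BH,CS}. The operators in Lemma \ref{operators} are those of quiver Hecke algebras \cite{KhL,Ro,BrK}, and their geometric meaning follows \cite{KL,VV}. The filtration in Theorem \ref{rigid} is modelled on the affine cellular structure of \cite{KLM}.

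Section \ref{sJS} contains the representation theory, written for the Jacquet--Shalika integrals. Section \ref{sGeo} contains the geometry and the first formula. Section \ref{sOther} checks that the argument applies to the other two families.

\section{Jacquet--Shalika Zeta Integrals}\label{sJS}

\subsection{Restrictions and derivatives}

Put $G_k=GL_k(K)$, where $K=F$ until \S\ref{sAs}. Let $N_k$ be the upper unipotent subgroup, $\psi$ its standard generic character, $\nu=|\det|_K$ and $\eta_k=(0,\dots,0,1)\in K^k$. The \emph{degree} of $g\in G_k$ is the valuation of $\det g$. For a complex variable $z$ put $X=q_K^{-z}$ and $\Lambda=\C[X^{\pm1}]$, so that $\nu(g)^z=X^{\deg g}$. Normalized parabolic induction is written $\times$.

A \emph{Whittaker function} on $G_k$ satisfies $W(ng)=\psi(n)W(g)$ and is right invariant under an open subgroup. A \emph{Whittaker space} is a space of such functions stable under right translation. If $\cV$ is a Whittaker space on $G_m$, the functions \eqref{res} form a Whittaker space $\cV_k$ on $G_k$.

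Let $\sigma_{2n}$ be the permutation matrix of $i\mapsto2i-1$, $n+i\mapsto2i$ ($1\le i\le n$), and put
\[
\gamma(A,g)=\sigma_{2n}\begin{pmatrix}I_n&A\\&I_n\end{pmatrix}\begin{pmatrix}g&\\&g\end{pmatrix},\qquad
\bar u(y)=\begin{pmatrix}I_n&&\\&I_n&\\&y&1\end{pmatrix}.
\]
The Jacquet--Shalika integrals on $G_{2n}$ and $G_{2n+1}$ are, respectively,
\begin{align*}
J(s,W,\Phi)&=\iint W(\gamma(A,g))\,\Phi(\eta_ng)\,|\det g|^s\,dA\,dg,\\
J(s,W,\Phi)&=\iiint W\big(\diag(\gamma(A,g),1)\,\bar u(y)\big)\,\Phi(y)\,|\det g|^{s-1}\,dy\,dA\,dg .
\end{align*}
Here $g\in N_n\backslash G_n$, the matrix $A$ is strictly lower triangular, $y\in K^n$, and $\Phi$ is a Schwartz function. On $G_0$ and $G_1$ the integrals are the multiples of $W(1)$. We always regard $\Phi$ as a Schwartz function on $K^k$ evaluated at the last row of the argument of $W$. We put $s=2z$ and treat the integrals as formal series in $X$, which the next lemma permits.

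\begin{lemma}\label{formal}
Fix $\Phi$ and a compact open subgroup of $G_k$. On Whittaker functions invariant under this subgroup, $J(s,W,\Phi)=\sum_{d\ge d_0}\lambda_d(W)X^d$, where $\lambda_d$ is a finite linear combination of evaluations at elements of degree $d$.
\end{lemma}

\begin{proof}
Let $k=2n$, and let $\diag(b_1,\dots,b_k)$ be the torus part of an Iwasawa decomposition of $\gamma(A,g)$. On the support of the integrand, $|b_l/b_{l+1}|$ and $|b_k|$ are bounded above. So the degree is bounded below, and in a fixed degree all $b_l$ lie in a compact subset of $K^\times$.

We may take $g=\diag(a_1,\dots,a_n)$. Since $|b_l|$ is the distance from row $l$ to the span of the later rows, $|b_{2i}|\le|a_i|\le|b_{2i-1}|$. For $j<i$, the product $A_{ij}a_ja_i\prod_{l>i}a_l^2$ is, up to sign, a minor of rows $2i-1,\dots,2n$, and so it is bounded. Thus each degree is an integral over a compact set. The odd case is the same, because $y$ stays in a compact set.
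\end{proof}

For a Whittaker space $\cV$, let $\cI(\cV)\subset\C((X))$ be the $\Lambda$-span of its integrals.

\begin{lemma}\label{step}
Let $\cV$ be a Whittaker space on $G_k$, with $k\ge1$. Its integrals with $\Phi(0)=0$ span $\cI(\cV_{k-1})$.
\end{lemma}

\begin{proof}
The case $k=1$ is clear. Right translation by $\left(\begin{smallmatrix}I&x\\&1\end{smallmatrix}\right)$ multiplies $W_{k-1}(g)$ by $\psi(\eta_{k-1}gx)$. Hence $W_{k-1}(g)$ vanishes when $\eta_{k-1}g$ is large, and $\cV_{k-1}$ is stable under multiplication by Schwartz functions of $\eta_{k-1}g$. So $\cI(\cV_{k-1})$ is spanned by the integrals with the Schwartz function omitted.

For odd $k$, these are exactly the $J(s,W,\Phi)$, after the integral over $y$ is absorbed into $W$.

Let $k=2n$ and $\Phi(0)=0$. By the Iwasawa decomposition, $J(s,W,\Phi)$ is a finite $\Lambda$-combination of integrals
\[\iint W'\big(\gamma(A,\diag(h,1))\big)\,|\det h|^{s-1}\,dA\,dh,\qquad h\in N_{n-1}\backslash G_{n-1},\quad W'\in\cV .\]
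Each such integral arises by taking $\Phi$ supported near $\eta_k$. Write $A=\left(\begin{smallmatrix}A'&0\\y&0\end{smallmatrix}\right)$ and replace $y$ by $yh^{-1}$. The integral becomes
\[\iiint W''_{k-1}\big(\diag(\gamma(A',h),1)\,\bar u(y)\big)\,|\det h|^{s-1}\,dy\,dA'\,dh,\]
where $W''$ is the translate of $W'$ by a fixed permutation matrix. This is the odd integral with its Schwartz function omitted.
\end{proof}

Write $r=\wedge^2$. We use only two properties of $r$.
\begin{enumerate}
\item[(R1)] On vector spaces, $r$ is a polynomial functor without constant term. It sends semisimple representations $V$ of $W_K$ functorially to semisimple representations $r(V)$ of $W_F$. A monodromy operator $N$ acts by the derivation $r(N)$. Twisting the summands of $V=\bigoplus V_j$ by $|\cdot|^{x_j}$ twists the part of multidegree $(d_j)$ by $|\cdot|^{\sum d_jx_j}$.
\item[(R2)] For $v\in r(V)^{W_F}$ there is a smallest subspace $\supp v\subset V$ with $v\in r(\supp v)$. It is $W_K$-stable, and it is the image of a linear map depending linearly on $v$.
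\end{enumerate}
If $r(N)v=0$, then $\exp(N)$ fixes $v$, so $\supp v$ is $N$-stable. The rank of $v$ is $\dim\supp v$.

\begin{theorem}[{Jo \cite{Jo20b}, \cite[Theorem 3.8]{Jo}}]\label{input}
For every $k$ and every irreducible admissible representation $\pi$ of $G_k$,
\[\cI(\cW(\pi))=\Lambda\cdot L\big(0,r(\phi(\pi)\otimes|\cdot|^z)\big).\]
\end{theorem}

Lemmas \ref{formal} and \ref{step} and Theorem \ref{input} are all that we use about the integrals.

Let $\Jac_j$ be the normalized Jacquet functor for the standard parabolic subgroup with Levi subgroup $G_j\times G_{m-j}$.

\begin{lemma}\label{germ}
Let $\cV$ be a Whittaker space of finite length on $G_m$, and let $0<j<m$. There are a Whittaker space $\cV^{[j]}$ of finite length on $G_j$ and a $G_j$-equivariant surjection $\Jac_j\cV\to\cV^{[j]}$, $W\mapsto W^{[j]}$, such that $W^{[j]}(g)=W_j(g)$ whenever $\eta_jg$ is small enough. Its kernel contains no nonzero subrepresentation of $G_j\times G_{m-j}$.
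\end{lemma}

\begin{proof}
Let $\cV_j^0\subset\cV_j$ consist of the functions vanishing when $\eta_jg$ is small. As in \cite[\S1]{CPS}, the quotient $\cV_j/\cV_j^0$ is the $(m-j)$-th derivative of the space of restrictions of $\cV$ to the mirabolic subgroup. Indeed, averaging over a large compact subgroup of a unipotent column, against $\psi^{-1}$ or against $1$, multiplies $W_l(g)$ by the characteristic function of $\eta_lg$ being near $\eta_l$ or near $0$. This identifies the kernels of the successive Jacquet functors. So $\cV_j/\cV_j^0$ is a quotient of the derivative $\cV^{(m-j)}$, which has finite length. The two are equal if restriction to the mirabolic subgroup is injective on $\cV$.

Let $\varpi$ be a uniformizer. On $\cV_j/\cV_j^0$ the central element $\varpi I_j$ is killed by a polynomial with nonzero constant term. Hence $W_j(\varpi^ig)$ satisfies a fixed linear recurrence once $\varpi^i\eta_jg$ is small. Continue the recurrence backwards and let $W^{[j]}(g)$ be the value at $i=0$. This gives the required map, with $\cV^{[j]}\simeq\cV_j/\cV^0_j$.

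Suppose that an irreducible $\sigma'\otimes\sigma''$ lies in the kernel. By second adjointness it lies in $\Jac_j\cU$, where $\cU\subset\cV$ is a quotient of $\sigma''\times\sigma'$. Then $\sigma'$ and $\sigma''$ are generic, and $\cU$ is the Whittaker model of $\sigma''\times\sigma'$. Such a model is contained in that of a standard module (\cite[\S3.1]{KM}; see also \cite{Dr}). On the latter, restriction to the mirabolic subgroup is injective \cite{JS83}. So $\cU^{[j]}\simeq\cU^{(m-j)}$, and the image of $\sigma'\otimes\sigma''$ there is $\sigma'\ne0$. This is a contradiction.
\end{proof}

\subsection{Hecke algebras and kernels}

Fix a Bernstein block of $G_m$ whose cuspidal supports have $n$ members. Number the positions $1,\dots,n$ so that each inertial class occupies an interval. Let $\cT$ be the complex torus of sequences $t=(t_1,\dots,t_n)$ of supercuspidal representations in these classes, and let $\cA=\C[\cT]$. Call $j$ \emph{admissible} if $j$ and $j+1$ belong to the same class, and let $s_j$ be their transposition. A set of positions is \emph{final} if it meets each class in a final interval, possibly empty.

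Let $\cH=C_c^\infty(G_m)$. We recall the following from the theory of types \cite{BK98,BK99,Bu}.
\begin{itemize}
\item There is an idempotent $\varepsilon\in\cH$, supported on a compact subgroup, such that $\Sigma\mapsto\varepsilon\Sigma$ identifies the block with the category of modules over $H=\varepsilon\cH\varepsilon$.
\item The algebra $H$ is a tensor product of affine Hecke algebras of type $GL$. It is generated by $\cA$ and elements $T_j$ for admissible $j$. They satisfy $(T_j+1)(T_j-q_j)=0$ and
\[aT_j-T_j\,s_j(a)=c_j\,(a-s_j(a)),\qquad c_j=\frac{q_j-1}{1-\theta_j},\qquad a\in\cA .\]
Here $q_j$ is a positive power of $q_K$, and $\theta_j(t)=q_j^{\pm z}$ when $t_{j+1}=t_j\nu^z$, with a fixed sign. One has $\theta_j(t)=1$ exactly when $t_j=t_{j+1}$. The centre of $H$ consists of the symmetric elements of $\cA$. There is an anti-involution fixing $\cA$ and the $T_j$.
\item A final set of positions gives a block of some $G_j$, with algebra $H'$. Its complement gives a block of $G_{m-j}$, with algebra $H''$. Induction from $G_{m-j}\times G_j$ corresponds to $H\otimes_{H''\otimes H'}(-)$. In particular $t_1\times\dots\times t_n$ corresponds to $H\otimes_\cA\C_t$. By second adjointness, the components of $\Jac_j$ correspond to restriction to the subalgebras $H''\otimes H'$.
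\end{itemize}
The degree on $G_m$ grades $\cH$, $H$ and $\cA$. If $a\in\cA$ has degree $d$, then $a(t\nu^z)=X^da(t)$.

Let $\Gamma$ be the graded right $H$-module of functions $g\mapsto\int_{N_m}f(ng)\psi(n)\,dn$ with $f\in\cH\varepsilon$. It pairs with Whittaker functions by $\langle\xi,W\rangle=\int_{N_m\backslash G_m}\xi W$, and $\Gamma\otimes_H\varepsilon\Sigma$ is the space of $\psi$-coinvariants of $\Sigma$.

Heredity of Whittaker coinvariants is functorial \cite{BZ}, so the restriction of $\Gamma$ to $H''\otimes H'$ is $\Gamma''\otimes\Gamma'$. For a supercuspidal block, $\Gamma$ is a graded module over a Laurent polynomial ring in one variable of nonzero degree, with one-dimensional fibres. It is therefore free of rank one. It follows in general that $\Gamma=\omega\cA$ is free of rank one over $\cA$. The generator $\omega$ is homogeneous, since it divides a nonzero homogeneous element. Define a right action of $H$ on $\cA$ by
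\[(\omega a)h=\omega(a*h).\]

This action extends to the ring $\cA^\natural$ of series $p=\sum_{d\ge d_0}p_d$ with $p_d\in\cA$ of degree $d$. Put $p(X)=\sum p_dX^d$. Given $\Phi$ and a homogeneous $h\in\cH\varepsilon$, Lemma \ref{formal} gives a unique $p\in\cA^\natural$ such that
\begin{equation}\label{kernel}
J(s,hW,\Phi)=X^{\deg\omega-\deg h}\,\langle\omega,p(X)W\rangle
\end{equation}
for all Whittaker functions $W$. Let $\fb$ be the linear span of these \emph{kernels} $p$. Replacing $h$ by $hh'$ replaces $p$ by $p*h'$, so $\fb$ is an $H$-submodule of $\cA^\natural$. For $G_0$ we put $\fb=\C$.

For $\fp\subset\cA^\natural$ and an $\cA$-module $M$, let $\cE(\fp,M)$ be the $\Lambda$-span of all matrix coefficients of the operators $p(X)$ on $M$, for $p\in\fp$. It does not increase when $M$ is replaced by a subquotient of a direct sum of copies of $M$.

\begin{lemma}\label{entries}
Let $\cV$ be a Whittaker space of finite length in the block.
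\begin{enumerate}
\item[(i)] $\cE(\fp,\varepsilon\cV)$ depends only on the $H$-submodule generated by $\fp$.
\item[(ii)] $\cI(\cV)=\cE(\fb,\varepsilon\cV)$.
\item[(iii)] If $\cV$ is the Whittaker model of $t_1\times\dots\times t_n$ and $\fp$ is an $H$-submodule, then $\cE(\fp,\varepsilon\cV)$ is spanned by the series $p(t\nu^z)=\sum p_d(t)X^d$ with $p\in\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forms $\langle\omega a,\cdot\rangle$ with $a\in\cA$ separate the points of the finite-dimensional space $\varepsilon\cV$, and $a$ commutes with $p(X)$. So $\cE(\fp,\varepsilon\cV)$ is spanned by the series $\langle\omega,p(X)W\rangle$. For homogeneous $h\in H$,
\[\langle\omega,(p*h)(X)W\rangle=X^{\deg h}\langle\omega,p(X)hW\rangle .\]
This proves (i). Part (ii) follows from \eqref{kernel} and $\cV=\cH\varepsilon\cV$. In (iii), $\varepsilon\cV$ is generated by an $\cA$-eigenvector $W$ with eigenvalue $t$, and necessarily $\langle\omega,W\rangle\ne0$. The displayed identity gives the claim.
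\end{proof}

Each final set of positions gives a block of some $G_j$, and hence a module of kernels $\fb'\subset(\cA')^\natural\subset\cA^\natural$. Let $\fc^k$ be the $H$-submodule of $\cA^\natural$ generated by all these $\fb'$ with $j\le k$.

\begin{proposition}\label{factor}
For a Whittaker space $\cV$ of finite length in the block and $0\le k\le m$, we have $\cI(\cV_k)=\cE(\fc^k,\varepsilon\cV)$.
\end{proposition}

\begin{proof}
For a smooth representation $\Sigma$ of $G_j$, put $\cE(\Sigma)=\sum\cE(\fb',\varepsilon'\Sigma)$, summed over the blocks of $G_j$. As an $H'$-module, $\varepsilon'\Jac_j\cV$ contains $\varepsilon\cV$ and is a sum of quotients of $\varepsilon\cV$ if the block comes from a final set. Otherwise it is zero. By Lemma \ref{entries}(i), it suffices to prove
\begin{equation}\label{sum}
\cI(\cV_k)=\sum_{j\le k}\cE(\Jac_j\cV).
\end{equation}
We do so for all $m$ and all $\cV$ of finite length, by induction on $k$. The case $k=0$ is clear. The case $k=m$ follows from the case $k=m-1$ and Lemmas \ref{step} and \ref{entries}(ii).

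Let $0<k<m$. By Lemma \ref{germ}, $\cV^{[k]}$ is a quotient of $\Jac_k\cV$, and the $G_{m-k}$-translates of the quotient map separate points. Hence $\cI(\cV^{[k]})=\cE(\cV^{[k]})=\cE(\Jac_k\cV)$. Split $\Phi$ into a function vanishing at $0$ and a function of small support. Lemmas \ref{step} and \ref{germ} give
\[\cI(\cV_k)+\cI\big((\cV^{[k]})_{k-1}\big)=\cI(\cV^{[k]})+\cI(\cV_{k-1}).\]
For $j<k$, the $G_j$-module $\Jac_j\cV^{[k]}$ is a quotient of $\Jac_j\cV$. By induction, therefore, $\cI((\cV^{[k]})_{k-1})\subset\cI(\cV_{k-1})\subset\cI(\cV_k)$. This proves \eqref{sum}.
\end{proof}

\subsection{Deformations and rigidity}

For a set $\Theta$ of admissible indices, let $\cT_\Theta\subset\cT$ be defined by $t_{j+1}=t_j\nu$ for $j\in\Theta$. A point $t\in\cT_\Theta$ is a concatenation of segments, which define discrete series representations $\Delta_1,\dots,\Delta_l$. The representation $\Xi_{\Theta,t}=\Delta_1\times\dots\times\Delta_l$ is a quotient of $t_1\times\dots\times t_n$ with the same Whittaker model.

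The Hecke module of each $\Delta_a$ has dimension one. Thus $\varepsilon\Xi_{\Theta,t}$ is generated by a vector $\mathbf v$ with defining relations
\begin{equation}\label{relations}
a\mathbf v=a(t)\mathbf v\quad(a\in\cA),\qquad T_j\mathbf v=c_j(t)\mathbf v\quad(j\in\Theta).
\end{equation}
Its one-dimensional space of Whittaker coinvariants is spanned by $\omega\otimes\mathbf v$. As $t$ varies, these induced modules form a free module over $\C[\cT_\Theta]$.

Call $(\Theta,t)$ \emph{standard} if $\Delta_a$ does not precede $\Delta_b$ for any $a<b$. We use the following facts from \cite{Ze}. The standard pairs give exactly the standard modules of the block. A standard module contains its unique irreducible quotient with multiplicity one. The representation $\Xi_{\Theta,t}$ is irreducible if no two of its segments are linked.

Put $\ell_\Theta(t)=L(0,r(\bigoplus_a\phi(\Delta_a)))^{-1}$. By (R1) this is a regular function on $\cT_\Theta$, equal to $1$ plus terms of positive degree. The function $D=\ell_\emptyset$ is central in $H$, and $\ell_\Theta$ divides its restriction to $\cT_\Theta$. The analogous functions for final sets of positions also divide $D$.

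\begin{lemma}\label{denominator}
We have $\fb\subset D^{-1}\cA$. For each $\Theta$, the set $\ell_\Theta\cdot\fb|_{\cT_\Theta}$ is an ideal of $\C[\cT_\Theta]$ with no zero at a standard point.
\end{lemma}

\begin{proof}
By Theorem \ref{input} and Lemma \ref{entries}, at a standard point $t$ the series $(\ell_\Theta p)(t\nu^z)$, $p\in\fb$, span $\Lambda$. So for fixed $p$, only finitely many homogeneous components of $\ell_\Theta p|_{\cT_\Theta}$ are nonzero at $t$.

The standard points contain a dense open subset of $\cT_\Theta$, and this cannot be covered by countably many proper closed subsets. Hence only finitely many components are nonzero as functions. Taking $\Theta=\emptyset$ gives the first claim, and putting $z=0$ gives the last.
\end{proof}

Now fix a cuspidal support. We call the points $w\in\cT$ above it \emph{words}. Let $\widehat H$ be the completion of $H$ at the corresponding maximal ideal of the centre. Then $\widehat\cA=\bigoplus_wR_w$, where $R_w=\C[[x_1,\dots,x_n]]$ in the coordinates $t_j=w_j\nu^{x_j}$. Let $e_w$ be the identity of $R_w$, and put $\partial_j=(x_j-x_{j+1})^{-1}(1-s_j)$. The space $\Omega=\widehat\cA[1/D]$ is a right $\widehat H$-module under $*$.

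\begin{lemma}\label{operators}
An $\widehat\cA$-submodule $\fp=\bigoplus\fp_w$ of $\Omega$ is an $\widehat H$-submodule if and only if, for all $w$ and all admissible $j$:
\begin{enumerate}
\item[(i)] $\partial_j\fp_w\subset\fp_w$ when $w_{j+1}=w_j$;
\item[(ii)] $(x_j-x_{j+1})\,s_j(\fp_{s_jw})\subset\fp_w$ when $w_{j+1}=w_j\nu$;
\item[(iii)] $s_j(\fp_{s_jw})\subset\fp_w$ in all other cases.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau_j=T_j-c_j$ and $b_j=1*T_j-c_j$. Then $a\tau_j=\tau_js_j(a)$ and $a*\tau_j=b_js_j(a)$, so
\begin{equation}\label{square}
b_j\,s_j(b_j)=\tau_j^2=\frac{(1-q_j\theta_j)(q_j-\theta_j)}{(1-\theta_j)^2}.
\end{equation}
If $w_{j+1}=w_j$, then $(x_j-x_{j+1})b_j$ is a unit of $R_w$, and
\[a*T_j=(1*T_j)\,a-(x_j-x_{j+1})b_j\,\partial_ja .\]
This gives (i). Otherwise $b_j$ and $c_j$ lie in $R_w$. The function \eqref{square} is then a unit unless $w_{j+1}=w_j\nu^{\pm1}$, in which case it is a unit times $x_j-x_{j+1}$. By \eqref{relations} and $\omega\otimes\mathbf v\ne0$, the function $b_j$ vanishes on $\cT_{\{j\}}$. So $b_j$ is a unit times $x_j-x_{j+1}$ in case (ii), and a unit in case (iii).
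\end{proof}

For $w\in\cT_\Theta$ put $O_{\Theta,w}=R_w/(x_j-x_{j+1}:j\in\Theta)$. Call an $\widehat H$-submodule $\fp\subset D^{-1}\widehat\cA$ \emph{exact} if, for every standard $(\Theta,w)$, the image of $\fp_w$ in $O_{\Theta,w}[1/D]$ is $\ell_\Theta^{-1}O_{\Theta,w}$. By Lemma \ref{denominator}, the completion $\widehat\fb$ is exact.

\begin{theorem}\label{rigid}
The module $\widehat\fb$ is the only exact submodule.
\end{theorem}

\begin{proof}
\emph{Step 1: largest weights.} Order the supercuspidal representations in the support so that $\rho<\rho\nu^i$ for $i>0$, and order words lexicographically. Given a multisegment, list its segments in each class by decreasing first letter, with longer segments first in case of a tie. This gives a standard pair $(\Theta,w)$. The word determines the multisegment, since $\Theta=\{j:w_{j+1}=w_j\nu\}$.

The $\cA$-weights of $\varepsilon\Xi_{\Theta,w}$ are the shuffles of the segments. The largest is $w$, and it occurs in the irreducible quotient. Hence distinct simple $\widehat H$-modules have distinct largest weights. The weight $w$ occurs in no other constituent of $\Xi_{\Theta,w}$.

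Fix any word $w$ and write $e=e_w$. Let $\overline H$ be the quotient of $\widehat H$ by the ideal generated by the $e_{w'}$ with $w'>w$. Put
\[\Omega^{\ge w}=\sum_{w'\ge w}\Omega e_{w'}\widehat H,\qquad \mathrm{gr}_w=\Omega^{\ge w}/\Omega^{>w}.\]
We shall show that the image of $\fp\cap\Omega^{\ge w}$ in $\mathrm{gr}_w$ is the same for all exact $\fp$. This suffices. Indeed $\fp+\widehat\fb$ is exact and the filtration is finite, so $\fp=\fp+\widehat\fb=\widehat\fb$.

If $w$ is not the largest weight of a simple module, then $e$ kills all simple $\overline H$-modules. So $e=0$ in $\overline H$, and $\mathrm{gr}_w=0$. Assume from now on that $w$ comes from a multisegment, and write $O=O_{\Theta,w}$.

\emph{Step 2: the module $\overline He$.} Let $M$ be the completion at $w$ of the family $\varepsilon\Xi_{\Theta,t}$. It is free over $O$. It is generated by $\mathbf v=e\mathbf v$, with defining relations $\tau_j\mathbf v=0=(x_j-x_{j+1})\mathbf v$ for $j\in\Theta$. These relations hold for $e\in\overline H$, by \eqref{square} and because $s_jw>w$. Conversely, $M$ has no weight larger than $w$. Hence $\overline He\simeq M$.

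The Whittaker coinvariants of the family form a cyclic $\C[\cT_\Theta]$-module with one-dimensional fibres, so they are free on $\omega\otimes\mathbf v$. Therefore
\[\mathrm{gr}_w\,e=\Omega\otimes_{\widehat H}M=O[1/D],\]
and the map from $\Omega e$ to this module is restriction to $\cT_\Theta$.

\emph{Step 3: $e$ kills no nonzero submodule of $M$ or of $M[1/D]/M$.} Write $O=\C[[u_1,\dots,u_l]]$, with one variable for each segment, and put $\delta=\prod_{a<b}(u_a-u_b)$. Near $w$ the members of the family are irreducible where $\delta\ne0$. By Burnside's theorem and Nakayama's lemma, $\widehat H$ spans $\mathrm{End}_O(M)[1/\delta]$ over $O[1/\delta]$. The idempotent $e$ generates this matrix algebra as a two-sided ideal. So a submodule killed by $e$ vanishes after $\delta$ is inverted.

No factor of $\delta$ divides $D$, because $D(w\nu^z)$ is not identically zero. Thus $\delta$ acts injectively on both modules, which proves the assertion. By the anti-involution, the same holds for the right modules $e\overline H$ and $e\overline H[1/D]/e\overline H$.

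\emph{Step 4: conclusion.} The algebra $\overline H$ is finite over a complete local ring, so projective covers exist. By Step 1, exactly one simple right $\overline H$-module $\Pi$ has $\Pi e\ne0$. Let $P$ be its projective cover and $d=\dim\Pi e$. Then $e\overline H\simeq P^d$. Again by Step 1, $e\overline He=eM$ is free of rank $d$ over $O$. So $Pe$ is free of rank one.

Let $\fp$ be exact, and let $C'$ be the image of $\fp\cap\Omega^{\ge w}$ in $\mathrm{gr}_w$. Then $C'e=\ell_\Theta^{-1}O$. Let $C\subset C'$ be the submodule generated by $\ell_\Theta^{-1}O$. It does not depend on $\fp$, and $C[1/D]=\mathrm{gr}_w$.

Every simple quotient of $C$ is isomorphic to $\Pi$. Since $Ce$ is cyclic over the local ring $O$, the head of $C$ is simple. So there is a surjection $P\to C$. It is bijective on $Pe\simeq O$, and hence injective by Step 3. Thus $C$ is isomorphic to a direct summand of $e\overline H$. Finally, $C'/C\subset C[1/D]/C$ is killed by $e$, and so $C'=C$ by Step 3.
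\end{proof}

\section{Geometric Argument}\label{sGeo}

\subsection{Varieties of invariant tensors}

For a word $w$, let $V=\bigoplus_j\phi(w_j)$. The torus $S=(\C^\times)^n$ acts by scaling the summands. Let $B\subset\mathrm{Aut}_{W_K}(V)$ be the Borel subgroup preserving the flag $\big(\bigoplus_{j\ge a}\phi(w_j)\big)_a$. Let $\fn_w$ be the vector space of monodromy operators on $V$ preserving this flag. It has one coordinate $N_{ab}\colon\phi(w_a)\to\phi(w_b)$ for each $a<b$ with $w_b=w_a\nu$. Put $Q=r(V)^{W_F}$ and
\[Y_w^k=\{(N,v)\in\fn_w\times Q:\ r(N)v=0,\ \dim\supp v\le k\},\qquad Y_w=Y^m_w .\]
These are closed $B$-stable subsets. We identify the spaces $V$ for $w$ and $s_jw$ by exchanging two summands, which exchanges $x_j$ and $x_{j+1}$.

We use equivariant Chow groups with complex coefficients, together with their pushforward, Gysin maps, homotopy invariance and localization sequence \cite{EG,Br}. The $S$-equivariant Chow group of an $S$-module is $\C[x_1,\dots,x_n]$. So each $S$-stable closed subvariety $Z$ has a class $[Z]$ in this ring. The class of a submodule is the product $\eu$ of the weights of the quotient. We also need two facts from \cite[\S\S6.1, 6.3]{Br}.
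\begin{enumerate}
\item[(C1)] If a connected solvable group with maximal torus $S$ acts on $Y$, then $A_*^S(Y)$ is generated over $\C[x]$ by the subvarieties stable under that group.
\item[(C2)] Suppose $w_j=w_{j+1}$, and let $P_j=B\cup Bs_jB$. Let $Z$ be an irreducible closed $B$-stable subvariety of a $P_j$-module. Then $\partial_j[Z]=0$ if $P_jZ=Z$. Otherwise $\partial_j[Z]$ is a nonzero multiple of $[P_jZ]$.
\end{enumerate}

By (R1), $D$ is a unit times $\eu(Q)$ in $R_w$. Define
\[\fa^k_w=\sum_ZR_w\cdot\frac{[Z]}{\eu(Q)}\subset D^{-1}R_w,\qquad\fa^k=\bigoplus_w\fa_w^k,\qquad\fa_w=\fa^m_w .\]
Here $Z$ runs over the irreducible closed $S$-stable subvarieties of $Y_w^k$, and classes are taken in $\fn_w\times Q$.

Suppose that $(\Theta,w)$ is standard. Let $\fn_w^\circ$ be the dense open set where $N_{j,j+1}\neq0$ for all $j\in\Theta$. For $N$ in this set, $(V,N)$ is an iterated extension of the $\phi(\Delta_a)$, with the later ones as subobjects. A Frobenius semisimple extension with quotient $\phi(\Delta_a)$ and subobject $\phi(\Delta_b)$ splits unless $\Delta_a$ precedes $\Delta_b$. This is the usual computation for the equioriented quiver of type $A$. Hence
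\begin{equation}\label{generic}
(V,N)\simeq\bigoplus_a\phi(\Delta_a)\qquad\text{for all }N\in\fn_w^\circ .
\end{equation}

\begin{proposition}\label{identify}
Each $\fa^k$ is an $\widehat H$-submodule of $\Omega$, and $\fa^m=\widehat\fb$.
\end{proposition}

\begin{proof}
We check the conditions of Lemma \ref{operators}. If $w_j=w_{j+1}$, then $P_j$ preserves $\fn_w$ and $Y_w^k$, and $s_j$ fixes $\eu(Q)$. Condition (i) follows from (C1), (C2) and the Leibniz rule.

If $w_{j+1}=w_j\nu$, then $\fn_{s_jw}$ is the hyperplane $N_{j,j+1}=0$ in $\fn_w$, and $Y^k_{s_jw}$ is the corresponding section of $Y_w^k$. Pushforward gives (ii) for $w$, and the Gysin map gives (iii) for $s_jw$. In the remaining cases the varieties for $w$ and $s_jw$ coincide.

By Theorem \ref{rigid}, it remains to show that $\fa^m$ is exact. Let $(\Theta,w)$ be standard. Let $N_\Theta$ have coordinates $N_{j,j+1}=1$ for $j\in\Theta$ and all others zero, and put $Q_\Theta=Q\cap\ker r(N_\Theta)$. In $O_{\Theta,w}$ the function $\ell_\Theta$ is a unit times $\eu(Q_\Theta)$.

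Restrict to the stabilizer of $N_\Theta$ in $S$, and apply the Gysin map to the fibre over $N_\Theta$. Every class on $Y_w$ becomes a class supported on $Q_\Theta$, and hence a multiple of $\eu(Q/Q_\Theta)$. By \eqref{generic}, $Y_w$ is a vector bundle over $\fn_w^\circ$. The closure of this bundle gives exactly $\eu(Q/Q_\Theta)$.
\end{proof}

For a set $I$ of positions, let $w|I$ be the corresponding subword and $V_I=\bigoplus_{j\in I}\phi(w_j)$.

\begin{proposition}\label{filtration}
For every $k$, the completion of $\fc^k$ is $\fa^k$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{identify} to the groups $G_j$. It shows that $\widehat\fc^{\,k}$ is the $\widehat H$-module generated by the $R_w\fa_{w|I}$, for all $w$ and all final $I$ with $\dim V_I\le k$.

For such $I$, every $N\in\fn_w$ preserves $V_I$. An $S$-stable subvariety $Z\subset Y_{w|I}$ therefore gives the subvariety
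\begin{equation}\label{base}
\{(N,v):N\in\fn_w,\ (N|_{V_I},v)\in Z\}\subset Y_w^k .
\end{equation}
Its class divided by $\eu(Q)$ is $[Z]/\eu(r(V_I)^{W_F})$. Hence $\widehat\fc^{\,k}\subset\fa^k$.

For the converse we stratify $Y_w$. The $B$-orbits of $W_K$-stable subspaces of $V$ are the Schubert cells $BV_I$, where $I$ is now any set of positions. Let $Y_{w,I}\subset Y_w$ be the locus where $\supp v\in BV_I$. Let $\iota(I)$ be the number of pairs $a<b$ in the same inertial class with $a\in I$ and $b\notin I$. Call $(\dim V_I,\iota(I))$ the \emph{size} of the stratum, and order sizes lexicographically. By (R2), the boundary of a stratum lies in strata of smaller size.

The cell $BV_I$ is a principal homogeneous space under a vector group $U_I\subset B$. Its coordinates correspond to the pairs $a<b$ with $w_a=w_b$, $a\in I$ and $b\notin I$. Thus $Y_{w,I}$ is $S$-equivariantly the product of $U_I$ and the locus $\supp v=V_I$. On that locus $N$ preserves $V_I$. So the locus is a vector bundle over the open set $Y^\circ_{w|I}\subset Y_{w|I}$ where $v$ has full support. Its fibre coordinates are the $N_{ab}$ with $a\notin I$.

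Let $Z\subset Y_{w|I}^\circ$ be irreducible, closed and stable under the Borel subgroup for $w|I$. Let $\widetilde Z$ be its preimage in this bundle, and let $Z(w,I)$ be the closure of $U_I\widetilde Z=B\widetilde Z$. By (C1), homotopy invariance and localization, the varieties $Z(w,I)$ up to a given size generate the Chow group of the union of the strata up to that size. So it suffices to show that
\[[Z(w,I)]/\eu(Q)\in\widehat\fc^{\,k}\qquad\text{whenever }\dim V_I\le k .\]
We use induction on the size, for all words at once.

If $\iota(I)=0$, then $I$ is final and $Z(w,I)$ has the form \eqref{base}. Otherwise choose an admissible $j\in I$ with $j+1\notin I$. Put $w'=s_jw$ and $I'=s_jI$. Then $w'|I'=w|I$ and $\iota(I')=\iota(I)-1$, so the claim holds for $Z'=Z(w',I')$. There are four cases. In the last three, $w$ and $w'$ have the same group $B$.

\emph{Case $w_{j+1}=w_j$.} The element $s_j\in\mathrm{Aut}_{W_K}(V)$ carries the bundle $\widetilde Z$ for $I'$ to that for $I$, and it conjugates $U_{I'}$ into $U_I$. Hence $P_jZ'=Z(w,I)$, which has dimension $\dim Z'+1$. Apply (C2) and Lemma \ref{operators}(i).

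\emph{Case $w_{j+1}=w_j\nu$.} The coordinate $N_{j,j+1}$ vanishes on $\widetilde Z$, because $N$ preserves $V_I$. So $Z(w,I)$ is the image of $Z'$ under the inclusion of the hyperplane $\fn_{w'}\times Q$. Apply Lemma \ref{operators}(ii).

\emph{Case $w_j=w_{j+1}\nu$.} Now $\fn_w$ is a $B$-stable hyperplane in $\fn_{w'}$, cut out by one of the fibre coordinates for $I'$. It meets $Z'$ properly. The intersection cycle is a positive multiple of $Z(w,I)$ plus cycles in strata of $Y_w$ of smaller size. The total class divided by $\eu(Q)$ lies in $\widehat\fc^{\,k}$ by Lemma \ref{operators}(iii). The smaller cycles are covered by induction.

\emph{Remaining case.} Here $\fn_w=\fn_{w'}$ and $Z(w,I)=Z'$. Apply Lemma \ref{operators}(iii).
\end{proof}

\subsection{The equality for intermediate factors}

Let $\cV$ be a Whittaker space of finite length in our block. The $x_j$ act as commuting nilpotent operators on each generalized eigenspace $(\varepsilon\cV)_w$, for $w\in\cT$.

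\begin{theorem}\label{general}
Let $\cV\ne0$ and $0\le k\le m$. Then $\cI(\cV_k)$ is a fractional ideal of $\Lambda$ containing $1$. The order of the pole of its generator at $z=0$ is the largest order of a pole of the operators
\[\frac{[Z]}{\eu(Q)}(x_1+z,\dots,x_n+z)\quad\text{on }(\varepsilon\cV)_w ,\]
where $w\in\cT$ and $Z$ runs over the irreducible closed $S$-stable subvarieties of $Y_w^k$.
\end{theorem}

\begin{proof}
We have $1\in\fc^k\subset D^{-1}\cA$ by Lemma \ref{denominator}. So by Proposition \ref{factor}, $\cI(\cV_k)$ contains $1$ and has $\det(D(X)|\varepsilon\cV)$ as a common denominator. For $p\in D^{-1}\cA$, the expansion of $p(X)$ on $(\varepsilon\cV)_w$ at $z=0$ is $p(x_1+z,\dots,x_n+z)$. Now apply Proposition \ref{filtration}.
\end{proof}

Other values of $z$ are reached by twisting $\cV$, and a general Whittaker space of finite length is the sum of its components in the blocks. Since $\Lambda$ is free over $\C[q^{\pm s}]$, the integrals of $\cV_k$ also span a fractional ideal of $\C[q^{\pm s}]$ containing $1$, with the same pole orders. For $\cV=\cW(\pi)$ its normalized generator is $L_k(s,\pi,\wedge^2)$.

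\begin{theorem}\label{main}
Let $\pi$ be an irreducible admissible representation of $GL_m(F)$. For all $0\le k\le m$ and $s_0\in\C$,
\[\pol_{s_0}L_k(s,\pi,\wedge^2)=\dim\mathrm{Inv}_k\big(\wedge^2\phi(\pi)\otimes|\cdot|^{s_0}\big).\]
\end{theorem}

\begin{proof}
After an unramified twist we may assume $s_0=0$. Write the standard module of $\pi$ as $\Xi_{\Theta,w}$ with $(\Theta,w)$ standard. By Lemma \ref{entries}(iii) and Propositions \ref{factor} and \ref{filtration}, the required order is the largest order of a pole of the scalar functions $([Z]/\eu(Q))(z,\dots,z)$, for $Z\subset Y^k_w$.

The diagonal $\C^\times\subset S$ acts trivially on $\fn_w$ and with positive weights on $Q$. So $[Z](z,\dots,z)$ is the class in $Q$ of the fibre of $Z$ over a general $N\in\fn_w$. It is zero if $Z$ does not dominate $\fn_w$. Otherwise the fibre is a nonempty cone of some pure dimension $d$, and its class is a positive multiple of $z^{\dim Q-d}$. The pole then has order exactly $d$.

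The irreducible components of $Y_w^k$ are $S$-stable. Hence the largest $d$ is the dimension of the general fibre of $Y_w^k\to\fn_w$. By \eqref{generic}, that fibre is $\mathrm{Inv}_k(r(\phi(\pi)))$.
\end{proof}

A pole of $L_m$ is \emph{exceptional} if the integrals with $\Phi(0)=0$ do not attain its order \cite[\S2.1]{Jo}.

\begin{corollary}\label{exceptional}
Let $\pi$ be an irreducible admissible representation of $GL_{2n}(F)$. Then $s_0$ is an exceptional pole of $L(s,\pi,\wedge^2)$ if and only if $\phi(\pi)\otimes|\cdot|^{s_0/2}$ is symplectic.
\end{corollary}

\begin{proof}
By Lemma \ref{step} and Theorem \ref{main}, with $m=2n$, the condition is $\dim\mathrm{Inv}_{m-1}<\dim\mathrm{Inv}_m$. The first variety is closed in the second, which is a vector space. So the inequality holds exactly when some invariant tensor has rank $m$.
\end{proof}

\begin{example}\label{example}
Let $\rho$ be a supercuspidal representation of $GL_d(F)$ with symplectic parameter. Let $\pi$ be the product of $a$ copies of $\rho$, and let $0\le b\le a$. The invariants in $\wedge^2\phi(\pi)$ are the symmetric $a\times a$ matrices, and a matrix of rank $b$ gives a tensor of rank $bd$. Hence
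\[\pol_0L_{bd}(s,\pi,\wedge^2)=\frac{b(b+1)}2+b(a-b).\]
Every constituent of the derivative $\pi^{((a-b)d)}$ is the product of $b$ copies of $\rho$, and its $L$-factor accounts only for the first term. The second term is the dimension of the Grassmannian of possible supports. It comes from the extensions between the constituents.
\end{example}

\section{Bump--Friedberg and Flicker Zeta Integrals}\label{sOther}

For each remaining family we verify Lemmas \ref{formal} and \ref{step}, Theorem \ref{input}, (R1) and (R2). Theorem \ref{general} then holds for that family, and the proofs of Theorem \ref{main} and Corollary \ref{exceptional} apply unchanged.

\subsection{Bump--Friedberg $L$-factors}

Let $H_k\subset GL_k(F)$ consist of the matrices $h$ with $h_{ab}=0$ whenever $a-b$ is odd. Write $g$ and $g'$ for the submatrices on the odd and the even indices. Put $\chi_k(h)=|\det g/\det g'|$ for odd $k$, and $\chi_k=1$ for even $k$. The integrals are
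\[J_{BF}(s,W,\Phi)=\int_{(N_k\cap H_k)\backslash H_k}W(h)\,\chi_k(h)^{1/2}\,\Phi(\eta_kh)\,|\det h|^s\,dh .\]
We take $s=z$ and $r(V)=(V\otimes|\cdot|^{1/2})\oplus\wedge^2V$. Property (R1) is clear. The support of $(v_1,v_2)$ is $\C v_1+\supp v_2$, which gives (R2).

Lemma \ref{formal} follows from the first paragraph of its proof and the Iwasawa decomposition of $H_k$. For Lemma \ref{step}, the same decomposition shows that the integrals with $\Phi(0)=0$ span the same module as integrals over $H_{k-1}$ with an extra factor. That factor is $|\det g'|^{-1}$ for even $k$ and $|\det g|^{-1}$ for odd $k$. In both cases its product with $\chi_k^{1/2}$ is $\nu^{-1/2}\chi_{k-1}^{1/2}$. So we obtain the integrals of $\cV_{k-1}$ with the Schwartz function omitted, as required. Theorem \ref{input} is \cite[Theorem 4.6]{Jo} in odd characteristic and the main result of \cite{M15} in characteristic zero.

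\begin{theorem}\label{mainBF}
Let $\pi$ be an irreducible admissible representation of $GL_m(F)$ with parameter $\phi$. For all $0\le k\le m$ and $s_0\in\C$,
\[\pol_{s_0}L_k(s,\pi,BF)=\dim\mathrm{Inv}_k\big((\phi\otimes|\cdot|^{s_0+1/2})\oplus(\wedge^2\phi\otimes|\cdot|^{2s_0})\big).\]
For even $m$, the point $s_0$ is an exceptional pole if and only if $\phi\otimes|\cdot|^{s_0}$ is symplectic. For odd $m$, it is an exceptional pole if and only if $\phi\otimes|\cdot|^{s_0}$ is the direct sum of $|\cdot|^{-1/2}$ and a symplectic representation.
\end{theorem}

\begin{proof}
Only the last two assertions need comment. The support of $v_2$ has even dimension. So $(v_1,v_2)$ has rank $m$ exactly when $V=\supp v_2$ for even $m$, or $V=\C v_1\oplus\supp v_2$ for odd $m$.
\end{proof}

\subsection{Asai $L$-factors}\label{sAs}

Now take $K=E$, with an additive character trivial on $F$. The absolute value in \eqref{res} is that of $E$. The integrals are
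\[J_{As}(s,W,\Phi)=\int_{N_k(F)\backslash GL_k(F)}W(g)\,\Phi(\eta_kg)\,|\det g|_F^s\,dg,\]
and $s=2z$. Lemmas \ref{formal} and \ref{step} follow as above from the Iwasawa decomposition of $GL_k(F)$. The extra factor on $GL_{k-1}(F)$ is $|\det|_F^{-1}=\nu^{-1/2}$. Theorem \ref{input}, with $r=As$, is \cite[Theorem 4.7]{Jo} in odd characteristic and is proved in \cite{M09,M11} in characteristic zero.

Fix $\sigma\in W_F\setminus W_E$. On $r(V)=V\otimes V$, an element $\tau\in W_E$ acts by $\phi(\tau)\otimes\phi(\sigma\tau\sigma^{-1})$, and $\sigma$ acts by $v\otimes v'\mapsto v'\otimes\phi(\sigma^2)v$. The twisting property in (R1) holds after conjugation by $1\otimes|\sigma|^x$, where $x$ acts on $V_j$ by $x_j$. This operator commutes with $r(N)$ whenever $x$ commutes with $N$, so it does not affect the functions $\ell_\Theta$. The left and right supports of an invariant tensor are $W_E$-stable, and invariance under $\sigma$ makes them equal. This gives (R2). An invariant tensor of rank $m$ exists exactly when $\phi$ is conjugate-orthogonal. We have proved the following.

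\begin{theorem}\label{mainAs}
Let $\pi$ be an irreducible admissible representation of $GL_m(E)$ with parameter $\phi$. For all $0\le k\le m$ and $s_0\in\C$,
\[\pol_{s_0}L_k(s,\pi,As)=\dim\mathrm{Inv}_k\big(As(\phi)\otimes|\cdot|^{s_0}\big).\]
The point $s_0$ is an exceptional pole if and only if $\phi\otimes|\cdot|_E^{s_0/2}$ is conjugate-orthogonal.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AKMSS} U. K. Anandavardhanan, R. Kurinczuk, N. Matringe, V. S\'echerre and S. Stevens, \emph{Galois self-dual cuspidal types and Asai local factors}, J. Eur. Math. Soc. 23 (2021).

\bibitem{BZSV} D. Ben-Zvi, Y. Sakellaridis and A. Venkatesh, \emph{Relative Langlands duality}, arXiv:2409.04677.

\bibitem{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem{Br} M. Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997).

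\bibitem{BrK} J. Brundan and A. Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. 178 (2009).

\bibitem{BF} D. Bump and S. Friedberg, \emph{The exterior square automorphic $L$-functions on $GL(n)$}, Israel Math. Conf. Proc. 3 (1990).

\bibitem{Bu} C. J. Bushnell, \emph{Representations of reductive $p$-adic groups: localization of Hecke algebras and applications}, J. London Math. Soc. 63 (2001).

\bibitem{BH} C. J. Bushnell and G. Henniart, \emph{Generalized Whittaker models and the Bernstein center}, Amer. J. Math. 125 (2003).

\bibitem{BK98} C. J. Bushnell and P. C. Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. 77 (1998).

\bibitem{BK99} C. J. Bushnell and P. C. Kutzko, \emph{Semisimple types in $GL_n$}, Compositio Math. 119 (1999).

\bibitem{CS} K. Y. Chan and G. Savin, \emph{Bernstein--Zelevinsky derivatives: a Hecke algebra approach}, Int. Math. Res. Not. (2019).

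\bibitem{CPS} J. W. Cogdell and I. I. Piatetski-Shapiro, \emph{Derivatives and $L$-functions for $GL_n$}, Progr. Math. 323 (2017).

\bibitem{Dr} J. Droschl, \emph{The generic extension map and modular standard modules}, arXiv:2503.08475.

\bibitem{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).

\bibitem{Fl} Y. Z. Flicker, \emph{Twisted tensors and Euler products}, Bull. Soc. Math. France 116 (1988).

\bibitem{JS83} H. Jacquet and J. Shalika, \emph{The Whittaker models of induced representations}, Pacific J. Math. 109 (1983).

\bibitem{JS90} H. Jacquet and J. Shalika, \emph{Exterior square $L$-functions}, Perspect. Math. 11 (1990).

\bibitem{JLST} D. Jiang, D. Liu, B. Sun and F. Tian, \emph{Local Jacquet--Shalika integrals and modifying factors}, arXiv:2609.05220.

\bibitem{JLS} Y. Jin, D. Liu and B. Sun, \emph{On local Bump--Friedberg integrals}, arXiv:2612.07014.

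\bibitem{Jo20a} Y. Jo, \emph{Factorization of the local exterior square $L$-function of $GL_m$}, Manuscripta Math. 162 (2020).

\bibitem{Jo20b} Y. Jo, \emph{Derivatives and exceptional poles of the local exterior square $L$-function for $GL_m$}, Math. Z. 294 (2020).

\bibitem{Jo} Y. Jo, \emph{The local exterior square and Asai $L$-functions for $GL(n)$ in odd characteristic}, Pacific J. Math. 322 (2023). Numbering follows the arXiv version.

\bibitem{JY} Y. Jo and A. Yadav, \emph{Finite-sum realization of archimedean Asai and exterior-square $L$-factors}, arXiv:2608.12722.

\bibitem{KL} D. Kazhdan and G. Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. 87 (1987).

\bibitem{KhL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009).

\bibitem{KLM} A. Kleshchev, J. Loubert and V. Miemietz, \emph{Affine cellularity of Khovanov--Lauda--Rouquier algebras in type $A$}, J. London Math. Soc. 88 (2013).

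\bibitem{KM} R. Kurinczuk and N. Matringe, \emph{Extension of Whittaker functions and test vectors}, Res. Number Theory 4 (2018), arXiv:1710.04697.

\bibitem{M09} N. Matringe, \emph{Conjectures about distinction and local Asai $L$-functions}, Int. Math. Res. Not. (2009).

\bibitem{M10} N. Matringe, \emph{Distinguished representations and exceptional poles of the Asai-$L$-function}, Manuscripta Math. 131 (2010).

\bibitem{M11} N. Matringe, \emph{Distinguished generic representations of $GL(n)$ over $p$-adic fields}, Int. Math. Res. Not. (2011).

\bibitem{M15} N. Matringe, \emph{On the local Bump--Friedberg $L$-function}, J. Reine Angew. Math. 709 (2015).

\bibitem{Ra} R. Raghunathan, \emph{On the exterior square $\varepsilon$-factors of $GL_n$}, arXiv:2607.04908.

\bibitem{Ro} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem{VV} M. Varagnolo and E. Vasserot, \emph{Canonical bases and KLR-algebras}, J. Reine Angew. Math. 659 (2011).

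\bibitem{Ze} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\end{thebibliography}

\end{document}
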